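# The largest permutation classes with Comtet symmetry, and the ascending runs of separable permutations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The length iar of the initial ascending run and the number comp of components are known to have a symmetric joint distribution, refined by left-to-right maxima, on the permutations avoiding 132, 312 or 321 and on the separable permutations. We extend this symmetry to all 2413-avoiding and all 2431-avoiding permutations, with finer preserved statistics. Every permutation class with the refined symmetry lies in one of these two classes. We also construct a bijection between separable and (2413, 4213)-avoiding permutations that preserves iar and the multiset of ascending run lengths, and we give an explicit formula for the common distribution. These results strengthen all three main theorems of Fu, Lin and Wang's *Refined Wilf-equivalences by Comtet statistics*. They supply the bijection requested there, and we also solve the concluding problem of that paper.

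## 1. Introduction

### Notation

We write $\mathrm{Av}(P)$ for the set of permutations avoiding all patterns in $P$, and $\mathrm{Av}_n(P)$ for those of length $n$. A *class* is a set of permutations closed under taking patterns. The *separable* permutations form the class $\mathrm{Av}(2413,3142)$. Direct and skew sums are written $\oplus$ and $\ominus$. "Equidistributed on a class" always means equidistributed in every length.

For a permutation $\pi$:

- $\mathrm{iar}(\pi)$ is the length of its first ascending run;
- $\mathrm{comp}(\pi)$ is its number of *components*, that is, of sum-indecomposable summands;
- $\mathrm{LMAX}(\pi)$ and $\mathrm{LMIN}(\pi)$ are the sets of values of its left-to-right maxima and minima;
- $\mathrm{DESB}(\pi)=\{\pi_{i+1}:\pi_i>\pi_{i+1}\}$ is its set of descent bottoms.

Let $m_1<\dots<m_k$ be the left-to-right maxima of $\pi$, and put $m_0=0$. The $i$-th *strip* of $\pi$ is the subword formed by the values in $(m_{i-1},m_i]$. It begins with $m_i$. The strips determine LMAX, LMIN and the descent set of $\pi^{-1}$.

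### Previous results

To our knowledge, the strongest earlier results are the following. The pair $(\mathrm{iar},\mathrm{comp})$ is symmetric on each class below, jointly with the statistics shown.

| Class | Preserved statistics | Source |
|---|---|---|
| $\mathrm{Av}(321)$ | LMAX | Rubey [8], extending [1]; see [5, Thm. 1.1] |
| $\mathrm{Av}(132)$ | LMAX, LMIN | [5, Thm. 1.1] |
| $\mathrm{Av}(312)$ | LMAX, LMIN, DESB | [6], extending [5, Thm. 1.1] |
| separable | LMAX, LMIN, DESB | [6], extending [5, Thm. 1.3] |

The symmetry also holds on $\mathrm{Av}(2413,4213)$ and $\mathrm{Av}(3412,4312)$ jointly with the number des of descents [5, §5].

The third main theorem of [5] (Theorem 1.5) refines results of Lin and Kim [7] and Wang [11]. It states that $(\mathrm{des},\mathrm{dd},\mathrm{iar})$ has the same distribution on separable permutations as on $\mathrm{Av}(2413,4213)$. Here dd counts double descents, with the convention $\pi_0=\pi_{n+1}=0$. The proof uses computer algebra, and [5] asks for a bijection and for further refinements.

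### New results

**Theorem A.** *Let $\sigma\in\{2413,2431\}$. There is a length-preserving involution $\Phi_\sigma$ of $\mathrm{Av}(\sigma)$ that exchanges* iar *and* comp *and preserves every strip. In particular, it preserves* LMAX, LMIN *and the inverse descent set. The involution $\Phi_{2413}$ also preserves* DESB.

Both classes have growth rate $8$ [3, 9], whereas the classes in the table have growth rate $4$ or $3+2\sqrt2$. Neither class can be enlarged.

**Theorem B.** *Let $\mathcal C$ be a class.*

1. *If $(\mathrm{LMAX},\mathrm{iar})$ and $(\mathrm{LMAX},\mathrm{comp})$ are equidistributed on $\mathcal C$, then $\mathcal C\subseteq\mathrm{Av}(2413)$ or $\mathcal C\subseteq\mathrm{Av}(2431)$.*
2. *If $(\mathrm{LMAX},\mathrm{DESB},\mathrm{iar})$ and $(\mathrm{LMAX},\mathrm{DESB},\mathrm{comp})$ are equidistributed on $\mathcal C$, then $\mathcal C\subseteq\mathrm{Av}(2413)$.*
3. *For a pattern $\sigma$ of length at least 3,* iar *and* comp *are equidistributed on $\mathrm{Av}(\sigma)$ if and only if $\sigma\in\{132,312,321,2413,2431\}$.*

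The two involutions restrict to infinitely many subclasses. Call a permutation $\tau$ with $\tau_1>1$ *$\sigma$-admissible* if it satisfies two conditions:

- **(A1)** The entries larger than $\tau_1$ increase from left to right, and each of them has two neighbours, both smaller than $\tau_1$.
- **(A2)** The entries smaller than $\tau_1$ form a skew-indecomposable permutation if $\sigma=2413$, and a sum-indecomposable permutation if $\sigma=2431$.

**Theorem C.** *If $\tau$ is $\sigma$-admissible, then $\Phi_\sigma$ restricts to $\mathrm{Av}(\sigma,\tau)$ and to $\mathrm{Av}(\sigma,1\oplus\tau)$. Moreover:*

1. *$\Phi_{2431}$ restricts to $\mathrm{Av}(321)$, and $\Phi_{2413}$ restricts to $\mathrm{Av}(132)$, to $\mathrm{Av}(312)$ and to the separable permutations.*
2. *On a substitution-closed class,* iar *and* comp *are equidistributed if and only if the class does not contain 2413. In that case $\Phi_{2413}$ restricts to it.*
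3. *For a pair $P$ of distinct patterns of length 4, $(\mathrm{LMAX},\mathrm{iar})$ and $(\mathrm{LMAX},\mathrm{comp})$ are equidistributed on $\mathrm{Av}(P)$ if and only if $P$ consists of*
   - *2413 and one of 1423, 3142, 4123, 4132, 4213, or*
   - *2431 and one of 1432, 3241, 4231, 4312, 4321.*

Thus Theorems A and C contain every row of the table.

The *type* of a nonempty permutation is the pair $(k,\lambda)$, where $k=\mathrm{iar}$ and $\lambda$ is the multiset of lengths of the other ascending runs.

**Theorem D.** *There is a type-preserving bijection $\mathrm{Av}_n(2413,3142)\to\mathrm{Av}_n(2413,4213)$. Suppose that $\lambda=\{\lambda_1,\dots,\lambda_r\}$ has $m_\ell$ parts equal to $\ell$, and that $n=k+\sum_i\lambda_i$. Then the number of permutations of type $(k,\lambda)$ in either class is*
$$
\frac{k}{\prod_\ell m_\ell!}\sum_{j=0}^{r}\frac{(n+j-1)!}{(n+j-r)!}\;e_j(\lambda_1-1,\dots,\lambda_r-1),\tag{1}
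$$
*where $e_j$ is the $j$-th elementary symmetric polynomial.*

Since $\mathrm{des}=r$ and $\mathrm{dd}=m_1$, this refines [5, Thm. 1.5] by all of $m_2,m_3,\dots$ and proves it bijectively.

Finally, Theorem E in Section 6 answers Problem 7.1 of [5] and proves its Conjecture 7.2.

## 2. Decomposition at the first entry

In Sections 2 and 3, fix $\sigma\in\{2413,2431\}$. When discussing patterns, iar or comp, we identify a word of distinct integers with the permutation order-isomorphic to it. The empty word has $\mathrm{iar}=\mathrm{comp}=0$.

Call $\pi$ *proper* if it is nonempty and $\pi_1>1$. Every permutation is uniquely of the form $\mathrm{id}_e\oplus K$, with $e\ge0$ and $K$ proper or empty. Then
$$
\mathrm{iar}(\mathrm{id}_e\oplus K)=e+\mathrm{iar}(K),\qquad
\mathrm{comp}(\mathrm{id}_e\oplus K)=e+\mathrm{comp}(K).\tag{2}
$$
If $K$ is proper, its first component contains a descent. So the first run of $K$ ends strictly inside that component.

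Let $\pi$ be proper, with first entry $m$. Call an entry *low* if it is less than $m$ and *high* if it is greater. Write
$$
\pi=m\,H_0\,x_1\,H_1\,x_2\cdots x_{m-1}\,H_{m-1},
$$
where the $x_i$ are the low entries and the *blocks* $H_i$ are possibly empty words of high entries. Block decompositions of this kind are a standard tool; see for example [9, 12]. Put
$$
L=x_1\cdots x_{m-1},\qquad H=H_0H_1\cdots H_{m-1}.
$$
The blocks $H_1,\dots,H_{m-2}$ are *interior*. The *skeleton* $\mathrm{sk}(\pi)$ is obtained by deleting $H_0$ and $H_{m-1}$ and replacing the nonempty interior blocks, from left to right, by the single entries $m+1,m+2,\dots$.

**Lemma 2.1.** *A proper permutation $\pi$ avoids $\sigma$ if and only if $H$ and $\mathrm{sk}(\pi)$ avoid $\sigma$ and the following condition $(\ast)$ holds:*

- *for $\sigma=2413$, every entry of $H_i$ is less than every entry of $H_j$ whenever $i<j$;*
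- *for $\sigma=2431$, the word $H_0H_1\cdots H_{m-2}$ is increasing.*

*When $(\ast)$ holds, $\mathrm{sk}(\pi)$ is a pattern of $\pi$.*

*Proof.* Condition $(\ast)$ says exactly that no occurrence of $\sigma$ begins with $m$. Under $(\ast)$, choosing one entry from each nonempty interior block gives an increasing word, so $\mathrm{sk}(\pi)$ is a pattern of $\pi$. The conditions are therefore necessary.

Conversely, assume the conditions and take an occurrence of $\sigma$ with values $y_1<y_2<y_3<y_4$. It does not use $m$ and is not contained in $H$, so $y_1$ is low. If $y_3$ were high, replacing $y_2$ by $m$ would give an occurrence beginning with $m$. Hence $y_1,y_2,y_3$ are low. The entry $y_4$ is positioned between two of them, so it is low or lies in an interior block. Thus $\mathrm{sk}(\pi)$ contains $\sigma$, a contradiction. ∎

Define the *units* of $H$ to be

- its components, if $\sigma=2413$;
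- the single entries of its first run, if $\sigma=2431$.

Let $u(H)$ be the number of units, so $u=\mathrm{comp}$ or $u=\mathrm{iar}$ respectively. In both cases, $(\ast)$ says that each of $H_0,\dots,H_{m-2}$ is a concatenation of units.

For proper $\pi\in\mathrm{Av}(\sigma)$, let $f$ be the number of units in $H_0$, and let $j_i$ be the number in the interior block $H_i$. The *frame* of $\pi$ is
$$
\Gamma=(L;\,j_1,\dots,j_{m-2}),\qquad\text{and we put}\quad\mu=j_1+\dots+j_{m-2}.
$$
The frame determines the skeleton. So, by Lemma 2.1, if $\Gamma$ is the frame of some member of $\mathrm{Av}(\sigma)$, then the members with frame $\Gamma$ correspond bijectively to the pairs
$$
(H,f)\quad\text{with}\quad H\in\mathrm{Av}(\sigma),\quad 0\le f\le u(H)-\mu.\tag{3}
$$

The *code* of a member of $\mathrm{Av}(\sigma)$ is defined recursively. The empty permutation has the empty code. The code of $1\oplus H$ is a symbol $\bullet$ followed by the code of $H$. The code of a proper $\pi$ is its frame followed by the code of $H$.

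**Lemma 2.2.** *The code determines the strips, and hence the length. For $\sigma=2413$ it also determines* DESB.

*Proof.* We use induction on the length; the case $1\oplus H$ is immediate. For proper $\pi$, the first strip is $mL$ and the others are the strips of $H$.

Let $\sigma=2413$. The first entry of a nonempty block begins a component of $H$, so it is a descent bottom neither in $H$ nor in $\pi$. Every other high entry has the same predecessor in $H$ as in $\pi$. Among the low entries, $x_1$ is always a descent bottom, and $x_{i+1}$ is one exactly when $x_i>x_{i+1}$ or $j_i>0$. ∎

**Lemma 2.3.** *Let $\pi\in\mathrm{Av}(\sigma)$ be proper. Write $H=\mathrm{id}_e\oplus K$ with $K$ proper or empty, and put*
$$
a=\mathrm{iar}(K),\quad c=\mathrm{comp}(K),\quad d=e-\mu,\quad p=\mathrm{iar}(\pi)-1,\quad q=\mathrm{comp}(\pi)-1.
$$
*For $\sigma=2413$,*
$$
(p,q)=\begin{cases}(f,\ d+c-f)&\text{if } f\le e,\\ (e+a,\ d+c-f)&\text{if } f>e.\end{cases}
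$$
*For $\sigma=2431$,*
$$
(p,q)=\begin{cases}(f,\ d+c-f)&\text{if } f\le d,\\ (f,\ c-1)&\text{if } f>d.\end{cases}
$$

*Proof.* We have $p=\mathrm{iar}(H_0)$. The word $H_0$ is increasing of length $f$, unless $\sigma=2413$ and $f>e$. In that case it contains the first component of $K$, so $p=e+a$.

The first component of $\pi$ contains $m$ and all low entries. Hence $\mathrm{comp}(\pi)$ counts the prefixes of $H$, possibly empty, that contain $H_0\cdots H_{m-2}$ and are concatenations of components of $H$.

If $\sigma=2413$, or if $\sigma=2431$ and $f+\mu\le e$, then $H_0\cdots H_{m-2}$ consists of $f+\mu$ of the $e+c$ components of $H$. So $q=e+c-f-\mu$. If $\sigma=2431$ and $f+\mu>e$, this word ends strictly inside the first component of $K$, so $q=c-1$. ∎

## 3. Proof of Theorem A

A *string* of length $s$ is a sequence $(\pi^1,\dots,\pi^s)$ of proper members of $\mathrm{Av}(\sigma)$, all with the same code, such that
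$$
\mathrm{iar}(\pi^i)=i,\qquad \mathrm{comp}(\pi^i)=s+1-i.
$$
The idea of moving along the lines on which $\mathrm{iar}+\mathrm{comp}$ is constant is also used in [5, 6].

**Proposition 3.1.** *The proper members of $\mathrm{Av}(\sigma)$ can be partitioned into strings.*

*Proof.* We construct the partition by induction on the length of the permutations. Fix a frame $\Gamma$, an integer $e\ge0$, and a set $\mathcal K$ that either consists of the empty permutation alone or is a string already constructed. Let $X$ be the set of proper $\pi\in\mathrm{Av}(\sigma)$ with frame $\Gamma$ and with $H=\mathrm{id}_e\oplus K$ for some $K\in\mathcal K$.

All members of $X$ have the same code. Since $K$ is shorter than $\pi$, each proper permutation of the current length lies in exactly one such $X$. It therefore suffices to show that $\pi\mapsto(p,q)$ maps $X$ bijectively onto a union of complete antidiagonals $\{(p,q)\in\mathbb N^2:p+q=t\}$, where $\mathbb N=\{0,1,\dots\}$. The preimage of each antidiagonal is then a string.

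If $K$ is empty, (3) gives $0\le f\le d$, and $(p,q)=(f,d-f)$. The image is the antidiagonal $p+q=d$, which is empty if $d<0$.

Now let $\mathcal K$ be a string of length $s$. Its members are indexed by $a\in\{1,\dots,s\}$, and $c=s+1-a$. We claim that $X$ maps bijectively onto
$$
T=\{(p,q)\in\mathbb N^2:\ d<p+q\le d+s\}.
$$

*Case $\sigma=2413$.* By (3), the members of $X$ are the pairs $(a,f)$ with $0\le f\le d+c$.

The pairs with $f\le e$ map to $(f,d+c-f)$. As $c$ runs over $1,\dots,s$, these are exactly the points of $T$ with $p\le e$, each obtained once.

A pair with $f>e$ maps to a point with
$$
p=e+a>e\ge d,\qquad p+q=d+s+(e+1-f)\le d+s.
$$
So this point lies in $T$. Conversely, let $(p,q)\in T$ with $p>e$. The two equations force
$$
a=p-e,\qquad f=e+1+(d+s-p-q).
$$
These values satisfy $1\le a\le s$, $f>e$ and $d+c-f=q\ge0$. So $(p,q)$ has exactly one preimage.

*Case $\sigma=2431$.* By (3), the members of $X$ are the pairs $(a,f)$ with $0\le f\le d+a$.

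The pairs with $f\le d$ map to $(f,d+c-f)$. These are exactly the points of $T$ with $p\le d$, each obtained once.

A pair with $f>d$ maps to $(f,s-a)$, and the constraint $f\le d+a$ reads $p+q\le d+s$. Conversely, a point of $T$ with $p>d$ has $q\le s-1$. Its unique preimage is $(a,f)=(s-q,p)$. ∎

Let $\Phi_\sigma$ reverse each string. Extend it by $\Phi_\sigma(\mathrm{id}_e)=\mathrm{id}_e$ and $\Phi_\sigma(\mathrm{id}_e\oplus K)=\mathrm{id}_e\oplus\Phi_\sigma(K)$ for proper $K$. This is an involution that preserves the code, and by (2) it exchanges iar and comp. Lemma 2.2 completes the proof of Theorem A. ∎

**Example.** Take $L=1$, $e=0$ and the string $\mathcal K=(213,231)$.

- For $\sigma=2413$ the new strings are $(21453,\,24351)$ and $(21435,\,24315,\,24531)$.
- For $\sigma=2431$ they are $(21453,\,24153)$ and $(21435,\,24135,\,24513)$.

## 4. Optimality and subclasses

For a finite set $A$ of permutations, put
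$$
\Delta(A)=\sum_{\pi\in A}\bigl(t^{\mathrm{iar}(\pi)}-t^{\mathrm{comp}(\pi)}\bigr).
$$
Theorem A gives $\Delta(S_3)=0$ and $\Delta(S_4)=\Delta(\{2413\})=t^2-t$.

### Proof of Theorem B

Exactly three permutations have $\mathrm{LMAX}=\{2,4\}$:

| $\pi$ | iar | comp | DESB |
|---|---|---|---|
| 2143 | 1 | 2 | $\{1,3\}$ |
| 2413 | 2 | 1 | $\{1\}$ |
| 2431 | 2 | 1 | $\{1,3\}$ |

A class contained in neither $\mathrm{Av}(2413)$ nor $\mathrm{Av}(2431)$ contains both 2413 and 2431. Among its members with $\mathrm{LMAX}=\{2,4\}$, two have $\mathrm{iar}=2$ and at most one has $\mathrm{comp}=2$. This proves part 1. Part 2 follows because 2413 is the only permutation with its values of LMAX and DESB.

In part 3, sufficiency follows from Theorem A and Theorem C(1), proved below. We prove necessity according to the length of $\sigma$.

*Length at least 5.* Here $\mathrm{Av}_4(\sigma)=S_4$, and $\Delta(S_4)\neq0$.

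*Length 3.* Since $\Delta(S_3)=0$, we need $\mathrm{iar}(\sigma)=\mathrm{comp}(\sigma)$, so $\sigma\in\{123,132,312,321\}$. In $\mathrm{Av}_4(123)$, five permutations have $\mathrm{iar}=2$, namely 1432, 2413, 2431, 3412 and 3421. Only three have $\mathrm{comp}=2$, namely 1432, 2143 and 3214. This excludes 123.

*Length 4.* We need $(\mathrm{iar},\mathrm{comp})(\sigma)=(2,1)$, so $\sigma\in\{2413,2431,3412,3421\}$. Let $\sigma$ be 3412 or 3421. It is known that $|\mathrm{Av}_n(\sigma)|=1,2,6,23,103,513$ for $n=1,\dots,6$ [4, Ch. 4]. The class is closed under $\oplus$, so its numbers of sum-indecomposable members are $1,1,3,12,56,289$. Thus 289 members of $\mathrm{Av}_6(\sigma)$ have $\mathrm{comp}=1$.

We now count those with $\mathrm{iar}=1$. For $\rho\in\mathrm{Av}_4(\sigma)$, a new first entry has five possible relative values. Let $b(\rho)$ count the *allowed* ones, which do not create $\sigma$. The two lowest values and the highest are always allowed, so $b(\rho)\ge3$. Also $b(\rho)=5$ exactly when $\rho$ avoids the pattern of $\sigma_2\sigma_3\sigma_4$, which holds for 14 permutations. Since $\sum_\rho b(\rho)=103$, six of the other nine have $b=4$ and three have $b=3$.

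Since $\sigma$ begins with an ascent, no occurrence of it uses both entries of an initial descent. A member of $\mathrm{Av}_6(\sigma)$ with $\mathrm{iar}=1$ is therefore specified by $\rho$ and an arbitrary two-element multiset of allowed values. Their number is
$$
\sum_\rho\binom{b(\rho)+1}{2}=14\cdot15+6\cdot10+3\cdot6=288\ne289 .
$$
This excludes 3412 and 3421. ∎

### Proof of Theorem C

**Lemma 4.1.** *Let $\tau$ be $\sigma$-admissible and let $\pi\in\mathrm{Av}(\sigma)$ be proper.*

1. *$\pi$ contains $\tau$ if and only if $H$ or $\mathrm{sk}(\pi)$ contains $\tau$.*
2. *$\pi$ contains $1\oplus\tau$ if and only if $H$ contains $\tau$ or $\mathrm{sk}(\pi)$ contains $1\oplus\tau$.*

*Proof.* The "if" directions are clear. Take an occurrence of $\tau$ that is not contained in $H$. Let $y$ be its first entry, and let $M$ be the subword of its entries smaller than $y$. The smallest entry of $M$ is low.

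Suppose $M$ also has a high entry, so that $y$ is high. By (A2), $M$ has a low entry before a high one if $\sigma=2413$, and a high entry before a low one if $\sigma=2431$. Together with $m$ and $y$, these two entries form $\sigma$, which is impossible. So all of $M$ is low.

By (A1), the high entries of the occurrence other than $y$ are increasing and lie in distinct interior blocks. If $y$ is high, replace it by $m$; this still gives an occurrence of $\tau$. In either case the occurrence survives in $\mathrm{sk}(\pi)$. This proves part 1.

Now take an occurrence of $1\oplus\tau$ whose $\tau$-part is not contained in $H$. Again $M$ is low, so the initial entry of the occurrence is low too. If $y$ is high, it therefore lies in an interior block containing no other entry of the occurrence. Hence the whole occurrence survives in $\mathrm{sk}(\pi)$. ∎

For $\pi=1\oplus H$, containing $\tau$ and containing $1\oplus\tau$ are both equivalent to $H$ containing $\tau$. By Lemma 4.1 and induction, the code of a permutation determines whether it contains $\tau$ and whether it contains $1\oplus\tau$. Since $\Phi_\sigma$ preserves codes, the first assertion of Theorem C follows.

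The following patterns are admissible:

- for $\sigma=2413$: the patterns 21, 312, 3142, 4123, 4132, 4213;
- for $\sigma=2431$: the patterns 21, 321, 3241, 4231, 4312, 4321.

Also $132=1\oplus21$, $1423=1\oplus312$ and $1432=1\oplus321$. Since 2413 contains 132 and 312, and 2431 contains 321, this gives part 1 and the sufficiency in part 3.

*Part 2.* An *interval* is a set of entries consecutive in both position and value. A permutation is *simple* if it has only trivial intervals.

Let $\tau\in\mathrm{Av}(2413)$ be simple, of length at least 4. Then $\tau$ is proper, and by $(\ast)$ its blocks and its prefix $mH_0$ are intervals. So $H_0$ is empty and every block has length at most 1. The last block is empty because $\tau$ is not a direct sum. This gives (A1). If $L=L'L''$ were a skew decomposition, the prefix of $\tau$ before the first entry of $L''$ would be a nontrivial interval. This gives (A2). Hence $\tau$ is 2413-admissible.

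The minimal forbidden patterns of a substitution-closed class are simple [2]. So if such a class contains 12 and 21 but not 2413, it is the intersection of $\mathrm{Av}(2413)$ with classes $\mathrm{Av}(\tau)$ for admissible $\tau$, and $\Phi_{2413}$ restricts to it. A class missing 12 or 21 consists of monotone permutations, which $\Phi_{2413}$ fixes.

If a substitution-closed class contains 2413, then it contains all separable permutations. Its members of length 4 are the separable ones, 2413, and possibly 3142. Since $\Delta(\{3142\})=0$, this set has $\Delta=t^2-t\ne0$.

*Necessity in part 3.* By Theorem B(1), $P=\{\sigma,\tau\}$ with $\sigma\in\{2413,2431\}$. Equidistribution in length 4 forces $\mathrm{iar}(\tau)=\mathrm{comp}(\tau)$. So $\tau$ is one of 1234, 1243, 1423, 1432, 2314, 3142, 3241, or one of the six patterns beginning with 4. For each $\sigma$, eight of these thirteen patterns must be excluded.

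Each row below lists all members of $\mathrm{Av}_5(\sigma)$ with the given LMAX and with $\mathrm{iar}\ne\mathrm{comp}$.

| $\sigma$ | LMAX | Permutations | Excluded $\tau$ |
|---|---|---|---|
| both | $\{4,5\}$ | $4L5$ and $45L$, for $L\in S_3$ | 1234, 2314 |
| 2413 | $\{1,3,5\}$ | 13254, 13542 | 1432 |
| 2413 | $\{2,5\}$ | 21534, 21543, 25341, 25431 | 4231, 4321 |
| 2413 | $\{3,5\}$ | 31254, 32154, 35412, 35421 | 1243, 4312 |
| 2413 | $\{2,4,5\}$ | 21435, 21453, 24351, 24531 | 3241 |
| 2431 | $\{1,3,5\}$ | 13254, 13524 | 1423 |
| 2431 | $\{2,5\}$ | 21534, 21543, 25134, 25143 | 4123, 4132 |
| 2431 | $\{3,5\}$ | 31254, 32154, 35124, 35214 | 1243, 4213 |
| 2431 | $\{2,4,5\}$ | 21435, 21453, 24153, 24513 | 3142 |

Each $\tau$ in the last column is contained in exactly one permutation of its row. By Theorem A, the members of $\mathrm{Av}_5(\sigma)$ with that LMAX have $\Delta=0$. Those that also avoid $\tau$ therefore have $\Delta\neq0$. ∎

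## 5. Proof of Theorem D

We map both classes to the same set of forests. A *tree* is either a leaf, or a root labelled $(\ell,i)$, with $0\le i<\ell$, together with an ordered list of subtrees. There are $\ell$ subtrees if $i=0$, and $\ell+1$ if $i>0$. We call $\ell$ the *weight* of the vertex.

A *forest* is a nonempty sequence of trees. Its *type* is $(k,\lambda)$, where $k$ is the number of trees and $\lambda$ is the multiset of weights of the internal vertices. Its *size* is $k+\sum_i\lambda_i$.

### Separable permutations

In this subsection all permutations are nonempty and separable. Let $w(\pi)$ be the word in the letters $\mathsf A,\mathsf D$ that records the ascents and descents of $\pi$.

Let $\alpha[\beta]$ be obtained from $\alpha$ by replacing its first entry with an interval order-isomorphic to $\beta$. Let $\beta^*$ be the reverse-complement of $\beta$. Both operations preserve separability. We have $w(\alpha[\beta])=w(\beta)w(\alpha)$, and $w(\beta^*)$ is the reversal of $w(\beta)$.

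Call $v$ *falling* if $\mathrm{iar}(v)=1$, that is, if $w(v)$ is empty or begins with $\mathsf D$.

**Lemma 5.1.** *Every separable permutation $\pi$ of length at least 2 has exactly one of the following forms, with $v$ falling and with $v,\beta,\gamma$ uniquely determined.*

| | $\pi$ | $w(\pi)$ |
|---|---|---|
| (I) | $v[1\oplus\beta]$ | $\mathsf A\,w(\beta)\,w(v)$ |
| (II) | $1\ominus\beta$ | $\mathsf D\,w(\beta)$ |
| (III) | $\bigl(v[1\oplus\gamma]\bigr)[1\ominus\beta]$ | $\mathsf D\,w(\beta)\,\mathsf A\,w(\gamma)\,w(v)$ |

*Proof.* Suppose $\pi$ begins with an ascent. Consider its longest prefix with all entries at least $\pi_1$. This prefix is an interval: it is all of $\pi$ if $\pi_1=1$, and otherwise it is $mH_0$, which is an interval by Lemma 2.1. Contracting it to one entry gives a falling $v$ with $\pi=v[1\oplus\beta]$. In any such expression, $1\oplus\beta$ must be this prefix, so the expression is unique.

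Suppose $\pi$ begins with a descent. Applying the first case to its complement gives a unique expression $\pi=u[1\ominus\beta]$, where $u=1$ or $u$ begins with an ascent. If $u=1$ we have (II). Otherwise, the first case applied to $u$ gives (III). ∎

Define a forest $F(\pi)$ recursively. The forest $F(1)$ is a single leaf.

- In case (I), $F(\pi)$ is the concatenation $F(v)F(\beta)$.
- In case (II), $F(\pi)$ is one tree, with root label $(\mathrm{iar}(\beta),0)$ and list of subtrees $F(\beta)$.
- In case (III), put $i=\mathrm{iar}(\beta^*)$ and $j=\mathrm{iar}(\gamma)$. Then $F(\pi)$ is one tree, with root label $(i+j,i)$ and list of subtrees $F(\beta^*)F(\gamma)F(v)$.

**Proposition 5.2.** *$F$ is a type-preserving bijection from nonempty separable permutations to forests.*

*Proof.* We use induction on the length. By the induction hypothesis, $F(v)$ is a single tree, and the roots in (II) and (III) have the required numbers of subtrees. The type of $\pi$ can be read from $w(\pi)$.

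In case (I), $\mathrm{iar}(\pi)=1+\mathrm{iar}(\beta)$, and the later runs are the later runs of $\beta$ and of $v$.

In case (II), $\mathrm{iar}(\pi)=1$, and the later runs are all the runs of $\beta$.

In case (III), $\mathrm{iar}(\pi)=1$. The last run of $\beta$ has length $i$ and merges with the first run of $\gamma$ into a run of length $i+j$. The remaining run lengths are those of the later runs of $\beta^*$, $\gamma$ and $v$.

So $F$ preserves type. Conversely, a forest of size at least 2 falls into exactly one of three cases.

- It has at least two trees. Split it into its first tree and the rest.
- It is one tree with root label $(\ell,0)$. Delete the root.
- It is one tree with root label $(\ell,i)$, where $i>0$. Split the subtrees into consecutive groups of $i$, $\ell-i$ and $1$ trees.

By induction, the resulting smaller forests determine $v,\beta,\gamma$ uniquely in case (I), (II) or (III) respectively. This defines the inverse of $F$. ∎

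### The class Av(2413, 4213)

**Proposition 5.3.** *There is a type-preserving bijection $G$ from the nonempty members of $\mathrm{Av}(2413,4213)$ to forests.*

*Proof.* We build permutations by appending entries on the right. The growth rule is due to Lin and Kim [7, Lemma 5.3], and we include its short proof.

A *gap* is a possible relative value of a new last entry $x$. Appending $x$ creates 2413 or 4213 exactly when there are entries $c<y<x<z$ with both $y$ and $z$ to the left of $c$. Call such a gap *blocked* by the triple $(c,y,z)$, and call the other gaps *open*. The top gap is always open.

Suppose $x$ is appended in an open gap. The old triples block the same gaps as before, and do not block the two gaps adjacent to $x$. The new triples have $c=x$. They block exactly the gaps above $x$ other than the lowest and the highest of them.

So the open gaps above the last entry are the gap immediately above it and the top gap. These coincide exactly when the last entry is the maximum. Let $h$ be the number of open gaps below the last entry. There are three kinds of move.

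- A *descent* replaces $h$ by any $h'\in\{1,\dots,h\}$, each in exactly one way. The new last entry is not the maximum.
- A *step* uses the gap immediately above the last entry. It increases $h$ by 1 and does not change whether the last entry is the maximum.
- A *jump* uses the top gap when the last entry is not the maximum. It increases $h$ by 2, and the new last entry is the maximum.

The permutation $1$ has $h=1$. A first run of length $k$ uses only steps and ends with $h=k$. A later run of length $\ell$ consists of a descent followed by $\ell-1$ ascents, of which at most one is a jump. Record the position $i\in\{1,\dots,\ell-1\}$ of the jump, or $i=0$ if there is none.

The permutations in the class thus correspond bijectively to the sequences
$$
k;\ (h'_1,\ell_1,i_1),\ \dots,\ (h'_r,\ell_r,i_r)
$$
with $k\ge1$, $0\le i_t<\ell_t$ and $1\le h'_t\le h_{t-1}$, where
$$
h_0=k,\qquad h_t=h'_t-1+\ell_t+[i_t>0].
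$$
Here $[i_t>0]$ is 1 if $i_t>0$ and 0 otherwise.

The same sequences encode forests in preorder. Start with $k$ vacant root positions. At stage $t$, fill the first $h_{t-1}-h'_t$ vacancies with leaves. Fill the next vacancy with a vertex labelled $(\ell_t,i_t)$, whose children are vacant. This leaves $h_t$ vacancies. At the end, fill all vacancies with leaves. Every forest arises exactly once, and its type is $(k,\{\ell_1,\dots,\ell_r\})$. ∎

The bijection in Theorem D is $G^{-1}\circ F$.

### The formula

Count the forests of type $(k,\lambda)$ whose internal vertices are numbered $1,\dots,r$, with vertex $t$ of weight $\lambda_t$. Each forest of this type has $\prod_\ell m_\ell!$ such numberings.

There are $e_j(\lambda_1-1,\dots,\lambda_r-1)$ ways to choose the labels so that exactly $j$ of them have $i>0$. The forest then has $N=n+j$ vertices. The $r$ numbered vertices and the $N-r$ leaves can be arranged in a line in $N!/(N-r)!$ ways. By the cycle lemma [10, §5.3], a fraction $k/N$ of these arrangements are preorder listings of forests with $k$ trees. Summing over $j$ and dividing by $\prod_\ell m_\ell!$ gives (1). ∎

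**Remarks.** The order of the later runs cannot also be preserved. For $k=1$ and $\lambda=\{1,2\}$, formula (1) gives 7. The run sequences $(1,2,1)$ and $(1,1,2)$ contribute $4+3$ among separable permutations, but $5+2$ in $\mathrm{Av}(2413,4213)$.

The descent set has the same distribution on $\mathrm{Av}(2413,4213)$, $\mathrm{Av}(2314,3214)$ and $\mathrm{Av}(3412,4312)$ [7, Thm. 5.1]. So (1) holds for the last two classes as well.

## 6. Equidistribution forces symmetry

The next theorem answers [5, Problem 7.1]. The case $\mathrm{ST}=\mathrm{LMAX}$ is [5, Conjecture 7.2]. The proof is a noncommutative version of the argument for numerical statistics in [5, Lemma 2.6].

**Theorem E.** *Let $P$ be a set of sum-indecomposable patterns, and let* ST *be a set-valued statistic satisfying*
$$
\mathrm{ST}(\alpha\oplus\beta)=\mathrm{ST}(\alpha)\cup\bigl(|\alpha|+\mathrm{ST}(\beta)\bigr).
$$
*Then $(\mathrm{ST},\mathrm{iar})$ and $(\mathrm{ST},\mathrm{comp})$ are equidistributed on $\mathrm{Av}(P)$ if and only if $(\mathrm{ST},\mathrm{iar},\mathrm{comp})$ and $(\mathrm{ST},\mathrm{comp},\mathrm{iar})$ are.*

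*Proof.* The "if" direction is immediate. For the converse, the pairs $(n,S)$ form a monoid under
$$
(n,S)(n',S')=\bigl(n+n',\,S\cup(n+S')\bigr).
$$
The weight $\omega(\pi)=(|\pi|,\mathrm{ST}(\pi))$ is multiplicative under $\oplus$, and we give the empty permutation weight 1. We work with formal series over this monoid, graded by $n$, with coefficients in $\mathbb Z[r,s]$.

Put $x=\omega(1)$. Let $J(r)=\sum r^{\mathrm{iar}(\pi)}\omega(\pi)$, summed over the sum-indecomposable $\pi\in\mathrm{Av}(P)$ of length at least 2. Put $I=x+J(1)$. Splitting a permutation at its first component of length at least 2 gives
$$
W(r,s):=\sum_{\pi\in\mathrm{Av}(P)}r^{\mathrm{iar}(\pi)}s^{\mathrm{comp}(\pi)}\omega(\pi)
=(1-rsx)^{-1}\Bigl(1+sJ(r)(1-sI)^{-1}\Bigr).
$$
The hypothesis $W(r,1)=W(1,r)$ gives
$$
J(r)=rJ(1)(1-rI)^{-1}(1-I).
$$
Therefore
$$
W(r,s)=(1-rsx)^{-1}\Bigl(1+rs\,J(1)\,(1-rI)^{-1}(1-I)(1-sI)^{-1}\Bigr).
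$$
The last three factors are series in $I$, so they commute. Hence $W(r,s)=W(s,r)$. ∎
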